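\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,tikz,hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sS}{\mathcal{S}_{\mathrm{DV}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}

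\title[Volumes of smooth affine surfaces]{The minimum and the accumulation points of the volumes of smooth affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14R05, 14E30}
\keywords{affine surface, log general type, minimal volume, accumulation point}

\begin{abstract}
We prove that a smooth complex affine surface of log general type has volume at least $\frac1{78}$, and that exactly one ample model attains this value. The next three volumes are $\frac1{70}$, $\frac1{60}$ and $\frac1{42}$. The bound $\frac1{78}$ and the uniqueness extend to all stable surface pairs with reduced boundary that have at worst Du Val singularities away from the non-klt locus.

We also prove that the volumes of smooth affine surfaces form a closed set of order type $\omega^\omega$, as the volumes of hyperbolic $3$-manifolds do. The smallest accumulation point of order $k$ is $\frac16$ for $k=1$, $\frac12$ for $k=2$, and $k-2$ for $k\geq 3$.
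\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a smooth quasi-projective surface, written as $U=Y\setminus\Delta$ with $Y$ smooth projective and $\Delta$ a simple normal crossing (snc) divisor. The logarithmic plurigenera of $U$ do not depend on this choice, and their leading term defines the \emph{volume} of $U$:
\[
P_m(U):=h^0(Y,m(K_Y+\Delta))=\frac{\vol(U)}{2}m^2+o(m^2).
\]
The surface $U$ is \emph{of log general type} when $\vol(U)>0$. It then has an \emph{ample model} $(X,B)$, which is a projective log canonical (lc) pair with $B$ reduced, $K_X+B$ ample, and $(K_X+B)^2=\vol(U)$.

By a theorem of Alexeev \cite{Ale94}, these volumes form a well-ordered set. This raises two problems, studied in \cite{Kol94, AL19a, AL19b}: to find the minimum, and to describe the accumulation points. Alexeev and W.~Liu constructed an open surface of volume $\frac1{48983}$ \cite{AL19a} and characterized the accumulation points in terms of non-klt centers \cite{AL19b}. J.~Liu and Shokurov proved that the minimum is $\frac1{462}$ when $B\neq0$ \cite{LS23}. J.~Liu and W.~Liu proved that it is $\frac1{825}$ when $(X,B)$ is not klt, and deduced that $\frac1{825}$ is the first accumulation point \cite{LL23}. When $B$ contains a zero-dimensional non-klt center, the minimum is $\frac1{42}$ \cite{LSh26}. The full set of volumes is complicated; for instance, it has accumulation points of infinite order \cite{Sha25}.

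In this paper we solve both problems for affine surfaces. Set
\[
\VV:=\{\vol(U)\mid U\text{ is a smooth affine surface of log general type}\}.
\]

\begin{thm}\label{thm: 78}
The four smallest elements of $\VV$ are $\frac1{78}$, $\frac1{70}$, $\frac1{60}$ and $\frac1{42}$. A smooth affine surface has volume $\frac1{78}$ if and only if its ample model is the pair of Example~\ref{ex: 78}.
\end{thm}

Write $\Acc^1(\VV)$ for the set of accumulation points of $\VV$, and $\Acc^{k+1}(\VV)$ for the set of accumulation points of $\Acc^k(\VV)$.

\begin{thm}\label{thm: acc}
The set $\VV$ is closed in $\RR$ and well-ordered of order type $\omega^\omega$. For every $k\geq1$,
\[
\min\Acc^k(\VV)=v_k:=
\begin{cases}
\frac16&\text{if }k=1,\\
\frac12&\text{if }k=2,\\
k-2&\text{if }k\geq3.
\end{cases}
\]
\end{thm}

The first assertion is the counterpart of the J{\o}rgensen--Thurston theorem on the volumes of hyperbolic $3$-manifolds \cite{Thu79}. The cycles in the dual graph of $\Delta$ play the role of the cusps.

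The ample model of an affine surface has non-zero boundary, so \cite{LS23} gives $\min\VV\geq\frac1{462}$. We know of no better earlier lower bound for $\min\VV$ or for its first accumulation point. The number $\frac1{78}$ appears in \cite{AL19c}, where a pair of this volume is constructed, and where $\frac1{78}$ is shown to be the smallest limit of volumes of the rank one surfaces obtained from four lines in $\PP^2$. The example of volume $\frac1{60}$ is due to McKernan (see \cite{Kol13}). Our contribution in Theorem~\ref{thm: 78} is the lower bound, the gaps, and the uniqueness.

The lower bound holds for a wider class. Let $\sS$ be the set of projective lc surface pairs $(X,B)$ such that $B$ is reduced or zero, $K_X+B$ is ample, and $X\setminus\Nklt(X,B)$ has at worst Du Val singularities.

\begin{thm}\label{thm: DV}
Every $(X,B)\in\sS$ satisfies $(K_X+B)^2\geq\frac1{78}$. Equality holds only for the pair of Example~\ref{ex: 78}.
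\end{thm}

As in \cite{Kol94, LS23, LL23}, we estimate the volume by lowering the coefficient of the non-klt locus while keeping the log canonical divisor pseudo-effective. To see how far it can be lowered, we use an exact formula for the difference of two consecutive plurigenera. For a connected non-zero boundary, the formula shows that the plurigenera are non-decreasing, while those of the boundary orbifold oscillate. This forces sections of small degree to vanish on the boundary. For Theorem~\ref{thm: acc}, we show that passing to a limit of volumes always creates a new cycle at infinity.

\begin{ques}
Is the set of volumes of smooth affine varieties of log general type of a fixed dimension $n\geq3$ closed? What is its order type?
\end{ques}

Section~\ref{sec: prelim} contains the formula for the plurigenera and a volume estimate for pairs with a pluricanonical pencil. Section~\ref{sec: ex} describes surfaces with the four smallest volumes. Theorems~\ref{thm: 78} and~\ref{thm: DV} are proved in Section~\ref{sec: min}, and Theorem~\ref{thm: acc} in Section~\ref{sec: acc}.

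\section{Preliminaries}\label{sec: prelim}

The ground field is $\CC$. We use the terminology of \cite{KM98}, the minimal model program for surface pairs, and the classification of lc surface singularities in \cite[Section~4.1]{KM98}. The fractional part of a real number $x$ is written $\{x\}$.

\subsection{Pairs and their singularities}

\begin{nota}\label{nota}
For $(X,B)\in\sS$, fix a dlt modification $f\colon(Z,D)\to(X,B)$. Thus $D$ is the reduced preimage of $\Nklt(X,B)$, it contains all $f$-exceptional curves, and
\[
L:=K_Z+D=f^*(K_X+B)
\]
is a big and nef Weil divisor. The surface $Z$ is klt, and $Z\setminus D$ has at worst Du Val singularities. The components of $D$ are smooth and meet transversally at smooth points of $Z$.

Let $z_1,\dots,z_s$ be the singular points of $Z$ on $D$. Near $z_j$, the pair $(Z,D)$ is the quotient of $(\CC^2,(y=0))$ by the action
\begin{equation}\label{eq: local}
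(x,y)\mapsto(\zeta^{-a_j}x,\zeta y),\qquad \zeta^{n_j}=1,
\end{equation}
where $0<a_j<n_j$ and $\gcd(a_j,n_j)=1$. We put
\[
v:=L^2,\qquad \varepsilon:=L\cdot D,\qquad P_m:=h^0(Z,mL),\qquad h_m:=h^0(D,\lfloor mL|_D\rfloor),
\]
where $\lfloor mL|_D\rfloor=mK_D+\sum_j\lfloor m(1-\frac1{n_j})\rfloor z_j$.
\end{nota}

If a component $D_i$ of $D$ has genus $g$ and meets the rest of $D$ in $r$ points, then
\begin{equation}\label{eq: adj}
L\cdot D_i=2g-2+r+\sum_{z_j\in D_i}\Big(1-\frac1{n_j}\Big).
\end{equation}
When this number is positive, it is at least $\frac1{42}$. When it is zero, the orders $n_j$ that occur belong to $\{2,3,4,6\}$.

A connected component $\Gamma$ of $D$ is said to have \emph{type} $(n_1,n_2,n_3)$ if it is a smooth rational curve containing exactly three of the points $z_j$, of orders $n_1\leq n_2\leq n_3$. In that case
\begin{equation}\label{eq: triangle}
L\cdot\Gamma=1-\sum_{j=1}^3\frac1{n_j},\qquad
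h^0(\Gamma,\lfloor mL|_\Gamma\rfloor)=\max\Big(0,\ 1+m-\sum_{j=1}^3\Big\lceil\frac m{n_j}\Big\rceil\Big).
\end{equation}

On the minimal resolution of $Z$, the preimage of $z_j$ is a chain of rational curves with self-intersections $-b_1,\dots,-b_r$. Here $\frac{n_j}{n_j-a_j}=[b_1,\dots,b_r]$ is the Hirzebruch--Jung continued fraction, and the last curve of the chain meets the strict transform $\widetilde D$ of $D$. If $0<a_j^*<n_j$ is the inverse of $-a_j$ modulo $n_j$, then
\begin{equation}\label{eq: self}
\widetilde D^2=D^2-\sum_j\frac{a_j^*}{n_j}.
\end{equation}

\subsection{Plurigenera}
We keep Notation~\ref{nota}.

\begin{lem}\label{lem: restrict}
Let $m\geq2$.
\begin{enumerate}
\item $P_m\geq h_m$.
\item If $P_m>h_m$, then $v\geq\varepsilon/m$. If moreover $L$ is ample and $v=\varepsilon/m$, then $D\sim mL$.
\item If $L$ has positive degree on every connected component of $D$, then $P_m=\chi(Z,mL)$.
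\end{enumerate}
\end{lem}

\begin{proof}
The residue map gives an exact sequence
\[
0\to\sO_Z(K_Z+(m-1)L)\to\sO_Z(mL)\to\sO_D(\lfloor mL|_D\rfloor)\to0.
\]
The first sheaf has no higher cohomology by the Kawamata--Viehweg vanishing theorem. Hence $P_m-h_m=h^0(Z,mL-D)$. This proves (1), and (2) follows by intersecting a member of $|mL-D|$ with $L$.

For (3), we use the identity $\lfloor m(1-\frac1n)\rfloor=\lceil(m-1)(1-\frac1n)\rceil$. It shows that $H^1(D,\lfloor mL|_D\rfloor)$ is dual to $H^0(D,-\lceil(m-1)L|_D\rceil)$. The latter line bundle has non-positive degree on every component of $D$, and negative degree on some component of each connected component. So it has no non-zero section.
\end{proof}

The next formula is a form of the Riemann--Roch theorem for normal surfaces (cf.\ \cite{Bla95}). We give a direct proof.

\begin{prop}\label{prop: diff}
For every $m\geq0$,
\begin{equation}\label{eq: diff}
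\delta_m:=\chi(Z,(m+1)L)-\chi(Z,mL)=mv-\chi(\sO_D)+\sum_{j=1}^s\Big\{\frac{ma_j}{n_j}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Choose a very ample Cartier divisor $H$ such that $\sO_Z(H-L)$ is globally generated, and let $C\in|H-L|$ be general. The divisor $L$ is Cartier away from the $z_j$. So away from these points, $C$ is smooth and avoids the singularities of $Z$.

In the chart \eqref{eq: local}, $L$ is generated by $\sigma=dx\wedge dy/y$, which has the same character as $x$. Thus $x\sigma^{-1}$ is a local section of $\sO_Z(-L)$, and the equation of the preimage of $C$ contains $x$ with a non-zero coefficient. This preimage is therefore smooth with coordinate $y$, and $C$ is smooth at $z_j$ with coordinate $y^{n_j}$.

Since $H+mL-C\sim(m+1)L$, there is an exact sequence
\[
0\to\sO_Z((m+1)L)\to\sO_Z(H+mL)\to\mathcal L_m\to0
\]
with $\mathcal L_m$ a line bundle on $C$. At $z_j$, it is generated by the invariant section $y^e\sigma^m$, where $0\leq e<n_j$ and $e\equiv ma_j \pmod{n_j}$. Hence
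\[
\chi(\mathcal L_m)=\chi(\sO_C)+(H+mL)\cdot C-\sum_j\Big\{\frac{ma_j}{n_j}\Big\}.
\]
Restriction to a general member of $|H|$ gives $\chi(H+mL)-\chi(mL)=\chi(\sO_H)+(H+mL)\cdot H$. Subtracting, we find
\[
\delta_m=c+mL\cdot(H-C)+\sum_j\Big\{\frac{ma_j}{n_j}\Big\}
\]
with $c$ independent of $m$. Now $L\cdot(H-C)=v$, and Serre duality gives $c=\delta_0=\chi(\sO_Z(-D))-\chi(\sO_Z)=-\chi(\sO_D)$.
\end{proof}

\begin{cor}\label{cor: mono}
\begin{enumerate}
\item $v+\sum_j a_j/n_j$ is an integer.
\item If $D$ is non-zero and connected, then $\delta_m\geq p_a(D)\geq0$ for all $m\geq1$. If in addition $\varepsilon>0$, then $P_2\leq P_3\leq P_4\leq\cdots$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $m=1$ in \eqref{eq: diff}. In (2), the integer $\delta_m$ is strictly greater than $-\chi(\sO_D)=p_a(D)-1$. The last assertion follows from Lemma~\ref{lem: restrict}(3).
\end{proof}

\subsection{Volumes}
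We need two inequalities of Noether type; compare \cite{TZ92} for the case $m=1$.

\begin{lem}\label{lem: pencil}
\begin{enumerate}
\item If $P_m\geq2$ for some $m\geq1$, then $v\geq\frac1{m(m+1)}$.
\item $v\geq P_1-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\to Z$ be a log resolution of $(Z,D)$ with a fibration $W\to T$ onto a curve, and let $C$ be a general fiber. We also write $L$ for the pullback of $L$. Suppose that $L-\lambda C$ is numerically equivalent to an effective $\QQ$-divisor for some rational $\lambda>0$. We claim that
\begin{equation}\label{eq: lambda}
v\geq\frac{\lambda^2}{1+\lambda}.
\end{equation}

Let $D_W$ be the reduced preimage of $D$. Since $Z\setminus D$ is canonical, $K_W+D_W=L+N$ with $N$ effective and exceptional over $Z$. Run a $(K_W+D_W)$-minimal model program over $T$. It contracts only components of $N$, and these are $L$-trivial. It ends with a dlt pair $(W',D')$ on which $K_{W'}+D'=L'+N'$ is nef over $T$. Here $L'$ is big and nef, pulls back to $L$, and is trivial on the components of $N'$.

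We show that $M:=K_{W'}+D'+C$ is nef. Suppose that $M\cdot\Gamma<0$ for a curve $\Gamma$. Then $\Gamma$ is horizontal, so $C\cdot\Gamma\geq1$ and $(K_{W'}+D')\cdot\Gamma<-1$. In particular $N'\cdot\Gamma<0$, so $\Gamma$ is a component of $N'$ and $\Gamma^2<0$. There are two possibilities.
\begin{itemize}
\item If $\Gamma\not\subset D'$, then $(K_{W'}+D')\cdot\Gamma\geq K_{W'}\cdot\Gamma\geq-1$, as one sees on the minimal resolution of $W'$.
\item If $\Gamma\subset D'$, then the connected component of $D'$ containing $\Gamma$ also contains the strict transform of a component of $D$. That curve is not in $N'$, so $\Gamma$ meets another component of $D'$. By adjunction, $(K_{W'}+D')\cdot\Gamma\geq-1$.
\end{itemize}
Both are contradictions, so $M$ is nef.

Write $\frac1\lambda L'-C\equiv G\geq0$. The divisor $G-N'\equiv(1+\frac1\lambda)L'-M$ has non-positive degree on each component of $N'$. These components have a negative definite intersection matrix, so $G-N'\geq0$. Therefore
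\[
\Big(1+\frac1\lambda\Big)L\cdot C\geq M\cdot C=(K_W+D_W)\cdot C\geq1,
\]
where the last number is a positive integer because $K_W+D_W$ is big. Since $v\geq\lambda L\cdot C$, this proves \eqref{eq: lambda}.

For (1), resolve a pencil in $|mL|$, take the Stein factorization, and apply \eqref{eq: lambda} with $\lambda=\frac1m$. For (2), we may assume that $P_1\geq3$. If the image of the map given by $|L|$ is a surface, then $v$ is at least its degree, which is at least $P_1-2$. If the image is a curve, then \eqref{eq: lambda} applies with $\lambda=P_1-1$ and gives $v>P_1-2$.
\end{proof}

\subsection{Affine surfaces}
Let $U=Y\setminus\Delta$ be a smooth affine surface with an snc compactification. Then $\Delta$ is connected and supports an ample divisor. We denote by $t(U)$ the first Betti number of the dual graph of $\Delta$. It does not depend on the compactification.

\begin{lem}\label{lem: affine}
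Let $U$ be a smooth affine surface of log general type with ample model $(X,B)$.
\begin{enumerate}
\item $B$ is non-zero and connected, and $X\setminus B$ is smooth. In particular $(X,B)\in\sS$.
\item If $t(U)\geq k\geq1$, then $\vol(U)\geq v_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon Y\to X$ be the contraction. The set $\pi(\Delta)$ is connected and is not a point, so it equals $B$. Every $\pi$-exceptional curve meets $\Delta$, because $U$ contains no complete curve. Hence $\pi$ is an isomorphism over $X\setminus B$, and (1) follows.

For (2) we use Notation~\ref{nota}, so that $P_m=P_m(U)$. The components of $\Delta$ generate the Albanese variety of $Y$, since they support an ample divisor. So the sum of their genera is at least $q(Y)$, that is, $p_a(\Delta)\geq q(Y)+t(U)$. On a common resolution of $Y$ and $Z$, the reduced preimages of $\Delta$ and $D$ have arithmetic genera $p_a(\Delta)$ and $p_a(D)$, and the first is contained in the second. Thus $p_a(D)\geq p_a(\Delta)$. As $Z$ has rational singularities and $H^2(Z,L)=0$, we obtain
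\[
P_1\geq\chi(Z,L)=\chi(\sO_Y)-1+p_a(D)\geq t(U).
\]
For $k\geq2$, the assertion now follows from Lemma~\ref{lem: pencil}. For $k=1$, we have $P_2=\chi(Z,L)+\delta_1\geq2$ by Lemma~\ref{lem: restrict}(3) and Corollary~\ref{cor: mono}(2). So $v\geq\frac16$ by Lemma~\ref{lem: pencil}(1).
\end{proof}

\section{Affine surfaces of volume \texorpdfstring{$\frac1{78}$, $\frac1{70}$, $\frac1{60}$ and $\frac1{42}$}{1/78, 1/70, 1/60 and 1/42}}\label{sec: ex}

Let $(X,B)$ be a projective lc pair with $B$ reduced and $K_X+B$ nef. If $B$ supports an ample divisor and contains all singular points of $X$, then $X\setminus B$ is a smooth affine surface of volume $(K_X+B)^2$. All our examples are of this form.

\begin{ex}[cf.\ {\cite[Section~6]{AL19c}}]\label{ex: 78}
Let $Q\subset\PP^2$ be a smooth conic with three distinct points $o_1,o_2,o_3$. Let $T$ be the tangent line at $o_1$, and $S$ the line through $o_2$ and $o_3$. These data are unique up to projective equivalence. Let $\widetilde X\to\PP^2$ be the composition of the following blow-ups, where we list the exceptional curves in the order in which they appear:
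\begin{itemize}
\item two blow-ups at $o_1$ along $Q$, giving $A,\widetilde B$;
\item five blow-ups at $o_2$ along $Q$, giving $E_3,E_4,E_5,E_6,\Gamma_2$;
\item two blow-ups at $S\cap T$ along $S$, giving $C_2,\Gamma_1$.
\end{itemize}
Let $C_1,E_1,E_2$ be the strict transforms of $T,Q,S$. The curves other than $\Gamma_1,\Gamma_2$ have the following dual graph, in which the numbers are the negatives of the self-intersections.
\begin{equation}\label{eq: graph}
\begin{tikzpicture}[baseline=0pt,font=\small,
v/.style={circle,draw,fill=white,inner sep=2pt}]
\draw (-2,0)--(6,0);
\draw (0,0)--(0,1);
\node[v,label=below:$C_2$,label=above:$2$] at (-2,0){};
\node[v,label=below:$C_1$,label=above:$2$] at (-1,0){};
\node[v,label=below:$\widetilde B$,label=above right:$1$] at (0,0){};
\node[v,label=left:$A$,label=right:$2$] at (0,1){};
\node[v,label=below:$E_1$,label=above:$3$] at (1,0){};
\foreach \i in {2,...,6}{\node[v,label=below:$E_{\i}$,label=above:$2$] at (\i,0){};}
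\end{tikzpicture}
\end{equation}
Contract the nine curves in \eqref{eq: graph} other than $\widetilde B$. We obtain a projective surface $X$ of Picard number one. If $B$ is the image of $\widetilde B$, then $(X,B)$ is plt and $B$ has type $(2,3,13)$. Moreover,
\[
B^2=-1+\frac12+\frac23+\frac6{13}=\frac{49}{78},\qquad (K_X+B)\cdot B=\frac7{78}.
\]
So $B\equiv7(K_X+B)$ is ample, and $X\setminus B$ is a smooth affine surface of volume $\frac1{78}$.
\end{ex}

\begin{ex}\label{ex: others}
Consider the following pairs, where the coordinates are $x,y,z,w$ in this order.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
X&B&(K_X+B)^2\\ \hline
(x^3+z^2+yw=0)\subset\PP(4,5,6,7)&xw+yz=0&1/70\\
\PP(3,4,5)&x^3y+y^2z+z^2x=0&1/60\\
(x^2+y^3+z^7=w^{42})\subset\PP(21,14,6,1)&w=0&1/42
\end{array}
\]
In each row $X$ is well-formed, and the affine cones over $X$ and $B$ are smooth away from the origin. Hence $(X,B)$ is plt, and adjunction gives $\sO_X(K_X+B)=\sO_X(1)$, from which the last column follows. In each row there are three points of $X$ with non-trivial stabilizer, and they lie on $B$. Thus $\frac1{70},\frac1{60},\frac1{42}\in\VV$.
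\end{ex}

\section{The minimal volume}\label{sec: min}

Throughout this section, $(X,B)\in\sS$ and we use Notation~\ref{nota}.

\subsection{Connected non-klt locus}

\begin{prop}\label{prop: conn}
Suppose that $D$ is non-zero and connected, and that $v<\frac1{42}$. Then $v\in\{\frac1{78},\frac1{70},\frac1{60}\}$. If $v=\frac1{78}$, then $(X,B)$ is the pair of Example~\ref{ex: 78}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: pencil}(1),
\begin{equation}\label{eq: small}
P_m\leq1\quad\text{for }1\leq m\leq6.
\end{equation}

\noindent\textbf{Step 1}. We show that $Z$ is rational, $p_a(D)=0$, and $\chi(Z,L)=0$.

If $\varepsilon=0$, then every $n_j$ divides $12$, and $12v\in\ZZ$ by Corollary~\ref{cor: mono}(1). This is impossible, so $\varepsilon\geq\frac1{42}$. Then $L\cdot K_Z=v-\varepsilon<0$, and $Z$ is birationally ruled over a curve of some genus $q$. If $q>0$, then $D$ has a component dominating this curve, because $L$ is big. Hence $\chi(Z,L)=p_a(D)-q\geq0$. Lemma~\ref{lem: restrict}(3) and Corollary~\ref{cor: mono}(2) now give $P_3\geq2p_a(D)$. By \eqref{eq: small}, $p_a(D)=q=0$. In particular,
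\[
P_m=\delta_1+\dots+\delta_{m-1}\quad\text{for }m\geq2.
\]

\noindent\textbf{Step 2}. We show that $D$ is irreducible, of one of the types
\begin{equation}\label{eq: types}
(3,4,5),\qquad(2,4,n)\text{ with }n\geq11,\qquad(2,3,n)\text{ with }n\geq11,\qquad(2,5,n)\text{ with }n\geq7.
\end{equation}

By Step~1, $D$ is a tree of smooth rational curves. Since $1+\deg\lfloor6L|_D\rfloor\leq h_6\leq P_6\leq1$, we have $\deg\lfloor6L|_D\rfloor\leq0$. On a component $D_i$ meeting the rest of $D$ in $r$ points, this divisor has degree
\[
6(r-2)+\sum_{z_j\in D_i}\Big\lfloor6-\frac6{n_j}\Big\rfloor.
\]
A term of the sum equals $3$ if $n_j=2$, equals $4$ if $3\leq n_j\leq5$, and equals $5$ otherwise. If $r=1$, there are at least two terms, because $L$ is nef. So whenever $r\geq1$, the degree is non-negative, and it is positive if $L\cdot D_i>0$. Since $\varepsilon>0$, the curve $D$ must be irreducible. In particular $f$ is an isomorphism and $L$ is ample.

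Now the sum is at most $12$ and $\varepsilon>0$. This forces $s=3$, and either $n_3\leq5$, or $n_1=2$ and $3\leq n_2\leq5$. By Corollary~\ref{cor: mono}(1), the least common multiple of the $n_j$ exceeds $42$. This leaves only types in the list \eqref{eq: types}.

\medskip

\noindent\textbf{Step 3}. We derive two numerical constraints.

For the types \eqref{eq: types} we have $\varepsilon\geq\frac5{66}>2v$, and $h_2=0$ by \eqref{eq: triangle}. Lemma~\ref{lem: restrict}(2) gives $\delta_1=P_2=0$. So \eqref{eq: diff} becomes
\begin{equation}\label{eq: three}
v=1-\sum_{j=1}^3\frac{a_j}{n_j},\qquad \delta_m=m-1-\sum_{j=1}^3\Big\lfloor\frac{ma_j}{n_j}\Big\rfloor.
\end{equation}

Let $\widetilde Z\to Z$ be the minimal resolution, and let $R=\sum R_i$ be the reduced preimage of $D$, with $R_i^2=-b_i$. The divisor $K_{\widetilde Z}+R$ has degree $-1$ on the first curve of the chain over each $z_j$, and degree $0$ on all other exceptional curves. Therefore
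\[
(K_{\widetilde Z}+R)^2=v-\sum_j\frac{n_j-a_j}{n_j}=-2.
\]
Also $(K_{\widetilde Z}+R)\cdot R=-2$, because $R$ is a tree of rational curves. It follows that $K_{\widetilde Z}^2=-K_{\widetilde Z}\cdot R=-\sum(b_i-2)$. Since $\rho(\widetilde Z)=10-K_{\widetilde Z}^2$, and all but one of the $R_i$ are contracted in $Z$, we obtain
\begin{equation}\label{eq: rho}
1\leq\rho(Z)\leq11+\sum_i(b_i-3).
\end{equation}
The second inequality is an equality if and only if $Z\setminus D$ is smooth.

\medskip

\noindent\textbf{Step 4}. We go through the list \eqref{eq: types}. We write $a=a_3$ and $n=n_3$.

\medskip

\noindent\textbf{Case 1}. Type $(3,4,5)$. Here $60v\in\ZZ$, so $v=\frac1{60}$.

\medskip

\noindent\textbf{Case 2}. Type $(2,4,n)$. Here $h_4=1$ and $h_5=0$. By Corollary~\ref{cor: mono}(2), $P_5\geq P_4\geq1>h_5$. Lemma~\ref{lem: restrict}(2) gives $v\geq\frac15(\frac14-\frac1{11})=\frac7{220}>\frac1{42}$, a contradiction.

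\medskip

\noindent\textbf{Case 3}. Type $(2,3,n)$. Since $v>0$, we have $a_2=1$ and $v=\frac16-\frac an$. Here $h_6=1$ and $h_7=0$. So $P_7>h_7$, and
\[
\frac16-\frac an\geq\frac17\Big(\frac16-\frac1n\Big),\quad\text{that is,}\quad n\geq7a-1.
\]
On the other hand, $v<\frac1{42}$ means that $n<7a$. Thus $n=7a-1$ with $a\geq2$, and $D\sim7L$ by Lemma~\ref{lem: restrict}(2). As in \cite[Section~3]{LL23}, such a relation determines the self-intersection of $\widetilde D$. We have $D^2=7\varepsilon=\frac76-\frac7n$ and $a_3^*=n-7$, so \eqref{eq: self} gives $\widetilde D^2=-1$. The three chains are
\[
[2],\qquad[2,2],\qquad\frac{7a-1}{6a-1}=[2,2,2,2,2,3,\underbrace{2,\dots,2}_{a-2}].
\]
The right-hand side of \eqref{eq: rho} is $11-2-1-2-(a+3)=3-a$. Hence $a=2$, $n=13$ and $v=\frac1{78}$. Moreover, $\rho(Z)=1$ and $Z\setminus D$ is smooth.

\medskip

\noindent\textbf{Case 4}. Type $(2,5,n)$. Here $h_3=0$ and $\varepsilon\geq\frac{11}{70}>3v$, so $P_3=0$. Since $P_4\geq h_4=1$, we get $\delta_3\geq1$, which forces $a_2=1$ by \eqref{eq: three}. Put $\alpha=\frac an$. Then $v=\frac3{10}-\alpha$, so $\frac{29}{105}<\alpha<\frac3{10}$. In this range \eqref{eq: three} gives
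\[
(\delta_1,\dots,\delta_{10})=(0,0,1,0,0,0,\eta,0,1,0),
\]
where $\eta=1$ if $\alpha<\frac27$ and $\eta=0$ otherwise. Thus $P_8=1+\eta$ and $P_{11}=2+\eta$.

Suppose that $\eta=0$. Since $h_8=2$ for $n\geq8$, we must have $n=7$. Then $a=2$ and $v=\frac1{70}$.

Suppose that $\eta=1$. Then $P_{11}=3>2\geq h_{11}$. So $v\geq\varepsilon/11$, which reads $11a\leq3n+1$. Since $\alpha>\frac{29}{105}>\frac3{11}$, equality holds, and $D\sim11L$. We get $n\equiv7\pmod{11}$, and the inequalities $\frac{29}{105}<\alpha<\frac27$ become $7<n<\frac{105}4$. Hence $(n,a)=(18,5)$ and $v=\frac1{45}$. By \eqref{eq: self},
\[
\widetilde D^2=\frac{121}{45}-\frac12-\frac45-\frac7{18}=1.
\]
The three chains are $[2]$, $[2,2,2,2]$ and $\frac{18}{13}=[2,2,3,3]$. The right-hand side of \eqref{eq: rho} is $11-4-1-4-2=0$, a contradiction.

\medskip

\noindent\textbf{Step 5}. We prove the uniqueness.

If $v=\frac1{78}$, we are in Case~3. Then $\rho(\widetilde Z)=10$ and $R$ has the dual graph \eqref{eq: graph}. We label its components accordingly, with $\widetilde B=\widetilde D$. Since $-K_Z\sim6L$ is ample, every curve on $\widetilde Z$ with negative self-intersection that is not in $R$ is a $(-1)$-curve. Pulling back $-7K_Z\sim6D$ gives
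\begin{equation}\label{eq: 7K}
-7K_{\widetilde Z}\equiv6\widetilde B+3A+4C_1+2C_2+6E_1+5E_2+4E_3+3E_4+2E_5+E_6.
\end{equation}

The divisor $A+2\widetilde B+C_1$ is a fiber of a $\PP^1$-fibration on $\widetilde Z$, for which $C_2$ is a section and $E_1$ is a bisection. The chain $E_2+\dots+E_6$ lies in a second fiber $F$, whose remaining components are $(-1)$-curves. By blowing up a smooth fiber, one sees that there are two kinds of singular fibers made of $(-1)$- and $(-2)$-curves. One kind is a reduced chain with a $(-1)$-curve at each end. In the other, the $(-2)$-curves form a diagram of type $2A_1$, $A_3$ or $D_r$. As our diagram is $A_5$,
\[
F=\Gamma_1+E_2+\dots+E_6+\Gamma_2,
\]
where $\Gamma_1$ meets $E_2$ and $\Gamma_2$ meets $E_6$. Intersecting \eqref{eq: 7K} with $\Gamma_1$ gives $7=5+2\,C_2\cdot\Gamma_1+6\,E_1\cdot\Gamma_1$. So $\Gamma_1$ meets $C_2$ and not $E_1$. Consequently $C_2\cdot\Gamma_2=0$ and $E_1\cdot\Gamma_2=1$.

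Now contract successively
\[
\widetilde B,\ A;\qquad\Gamma_2,\ E_6,\ E_5,\ E_4,\ E_3;\qquad\Gamma_1,\ C_2.
\]
The result is a smooth rational surface of Picard number one, hence $\PP^2$. The images of $E_1$, $C_1$ and $E_2$ are a smooth conic, a tangent line, and a line through two further points of the conic. The contractions are the inverses of the blow-ups in Example~\ref{ex: 78}. This identifies $(X,B)$ with the pair constructed there.
\end{proof}

\subsection{Disconnected non-klt locus}

\begin{prop}\label{prop: disconn}
If $D$ has at least two connected components, then $v>\frac1{78}$.
\end{prop}

\begin{proof}
Suppose that $v\leq\frac1{78}$. By Lemmas~\ref{lem: restrict}(1) and~\ref{lem: pencil}(1), we have $h_m\leq P_m\leq1$ for $2\leq m\leq8$.

Let $\Gamma$ be a connected component of $D$, and let $m\geq2$ be even. If $p_a(\Gamma)\geq1$, then $\lfloor mL|_\Gamma\rfloor$ has a non-zero section, namely a power of a section of $\omega_\Gamma$. Suppose that $p_a(\Gamma)=0$, and that $\Gamma$ is reducible or contains at least four of the $z_j$. Then $\lfloor mL|_\Gamma\rfloor$ has non-negative degree on each component, by \eqref{eq: adj} and the inequality $\lfloor m(1-\frac1n)\rfloor\geq\frac m2$. So it again has a non-zero section. In the remaining case \eqref{eq: triangle} applies. We conclude that
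\begin{itemize}
\item $\lfloor6L|_\Gamma\rfloor$ has a non-zero section unless $\Gamma$ has type $(2,4,4)$, $(2,4,5)$ or $(2,5,5)$;
\item $\lfloor8L|_\Gamma\rfloor$ has a non-zero section unless $\Gamma$ has type $(2,3,6)$, $(3,3,3)$ or $(2,3,7)$.
\end{itemize}
The two lists are disjoint. Since $h_6,h_8\leq1$, the curve $D$ has exactly two connected components, one from each list.

We now apply Corollary~\ref{cor: mono}(1). The second component has type $(2,3,7)$, since otherwise $60v\in\ZZ$. The first does not have type $(2,4,4)$, since otherwise $42v\in\ZZ$. Two cases remain.

\medskip

\noindent\textbf{Case 1}. The first component has type $(2,4,5)$. Each of the orders $3,4,5,7$ occurs exactly once, so $420v$ is an integer prime to $420$. It is at most $5$, hence $v=\frac1{420}$. But $P_{12}\geq h_{12}=2$ by \eqref{eq: triangle}, so $v\geq\frac1{156}$ by Lemma~\ref{lem: pencil}(1). This is a contradiction.

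\medskip

\noindent\textbf{Case 2}. The first component has type $(2,5,5)$. Then $105v\in\ZZ$, so $v=\frac1{105}$, while $\varepsilon=\frac{13}{105}$. The congruence $\sum a_j/n_j\equiv-\frac1{105}\pmod\ZZ$ shows that the fractions $a_j/n_j$ are $\frac12,\frac12,\frac13,\frac67,\frac c5,\frac d5$ with $c+d=4$. By Lemma~\ref{lem: restrict}(3) and \eqref{eq: diff}, for $m\geq2$,
\[
P_{m+1}-P_m=3m-2-2\Big\lfloor\frac m2\Big\rfloor-\Big\lfloor\frac m3\Big\rfloor-\Big\lfloor\frac{6m}7\Big\rfloor-\Big\lfloor\frac{cm}5\Big\rfloor-\Big\lfloor\frac{dm}5\Big\rfloor.
\]
If $c=d=2$, then $P_3=P_2+1>0=h_3$. So $v\geq\varepsilon/3$, a contradiction. If $\{c,d\}=\{1,3\}$, then $P_8=P_7=P_6-1\leq0$, which contradicts $h_8=1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm: 78} and~\ref{thm: DV}}
Let $(X,B)\in\sS$. If $D=0$, then $v$ is a positive integer. Otherwise Proposition~\ref{prop: conn} or Proposition~\ref{prop: disconn} applies. This proves Theorem~\ref{thm: DV}.

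For the ample model of a smooth affine surface, $D$ is non-zero and connected by Lemma~\ref{lem: affine}(1). So Theorem~\ref{thm: 78} follows from Proposition~\ref{prop: conn} and Examples~\ref{ex: 78} and~\ref{ex: others}. \qed

\section{The accumulation points}\label{sec: acc}

\subsection{An accumulation point of order \texorpdfstring{$k$}{k} at \texorpdfstring{$v_k$}{vk}}
We use weighted blow-ups at the nodes of the boundary, a standard way of producing accumulation points (cf.\ \cite[Section~3]{AL19b}). The additional requirement here is that the complement stays smooth and affine.

\begin{ex}\label{ex: acc}
For $k\geq1$, define $(X,B)$ by the following table, where the coordinates are $x,y,z$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k&X&B&\sO_X(K_X+B)\\ \hline
1&\PP(1,2,3)&x(z^2-y^3-x^2y^2)=0&\sO_X(1)\\
2&\PP(1,1,2)&x(z^2-(y^2-x^2)^2)=0&\sO_X(1)\\
n+2\geq3&\PP(1,1,n)&xy(z^2-(y^n-x^n)^2)=0&\sO_X(n)
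\end{array}
\]
The pair $(X,B)$ is lc, and $L=K_X+B$ is ample with $L^2=v_k$. The ample curve $A=(x=0)$ contains all singular points of $X$. The singularities of $B$ in $X\setminus A$ are exactly $k$ nodes.

Let $\pi\colon X'\to X$ be the weighted blow-up of these nodes, with weights $(p_l,p_l+1)$ on the two branches at the $l$-th node. Let $E_1,\dots,E_k$ be the exceptional curves and $B'$ the strict transform of $B$. Then $(X',B')$ is lc, $B'$ contains all singular points of $X'$, and
\[
K_{X'}+B'=\pi^*L-\sum_lE_l,\qquad E_l^2=-\frac1{p_l(p_l+1)}.
\]
Since $B'$ is $\pi$-ample, $B'+N\pi^*A$ is ample for $N\gg0$. Its support is $B'$, so $X'\setminus B'$ is smooth and affine.

Choose $d$ such that $dL$ is very ample. The ideal of functions of weighted order at least $p_l(p_l+1)$ at the $l$-th node contains the $(p_l+1)$-th power of the maximal ideal. So its twist by $(p_l+1)dL$ is globally generated, and $\pi^*L-\frac{p_l}dE_l$ is nef. If all $p_l\geq kd$, then $K_{X'}+B'$ is the average of the nef divisors $\pi^*L-kE_l$. Hence
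\[
\vol(X'\setminus B')=v_k-\sum_{l=1}^k\frac1{p_l(p_l+1)}\in\VV.
\]
Letting the $p_l$ tend to infinity one after another, we see that $v_k\in\Acc^k(\VV)$.
\end{ex}

\subsection{Limits of affine surfaces}
We use log birational boundedness and the invariance of volumes in the following form.

\begin{thm}[{\cite{Ale94}, \cite[Theorems~1.8 and~3.1]{HMX13}, \cite[Theorem~1.3]{HMX14}}]\label{thm: bdd}
Fix $c>0$. There are finitely many projective families $(\sW,\sG)\to T$ of surface pairs, with $T$ smooth and irreducible, $\sG$ reduced, $(\sW,\sG)$ snc over $T$, and all strata having irreducible fibers, such that the following holds.
\begin{enumerate}
\item Let $(Y,\Delta)$ be a projective snc surface pair with $\Delta$ reduced and $0<\vol(K_Y+\Delta)\leq c$. Then there are a fiber $(W,G)$ of one of the families and a birational map $W\dashrightarrow Y$ such that $G$ contains the strict transform of $\Delta$ and all curves contracted by this map.
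\item For every $\QQ$-divisor $0\leq\Theta\leq\sG$, the volume of $K_{\sW_\tau}+\Theta_\tau$ is independent of $\tau\in T$.
\end{enumerate}
Assertion \textup{(2)} holds for every projective family that is snc over such a base.
\end{thm}

Reducing to divisors over the nodes of $G$ is the method of \cite{Ale94, HMX13}. In the affine case, the connectedness of the boundary restricts these divisors strongly.

\begin{prop}\label{prop: limit}
Let $U_i$, $i\geq1$, be smooth affine surfaces of log general type whose volumes are bounded and pairwise distinct. After passing to a subsequence, there are a number $v$ and affine open subsets $U_i'\subset U_i$ such that
\[
\vol(U_i)\leq\vol(U_i')=v,\qquad t(U_i')>t(U_i),\qquad\lim_{i\to\infty}\vol(U_i)=v.
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. We first consider a single surface $U=Y\setminus\Delta$, with $(W,G)$ as in Theorem~\ref{thm: bdd}(1).

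Say that a prime divisor over $Y$ is \emph{at infinity} if its center lies in $\Delta$, and \emph{interior} otherwise. Let $G^\infty$ be the sum of the curves on $W$ that are at infinity. Then $G^\infty\leq G$. Take a common resolution
\[
Y\xleftarrow{\ \mu\ }\widehat Y\xrightarrow{\ g\ }W,
\]
which may be chosen to contain any given finite set of divisors. The reduced preimage $\widehat\Delta$ of $\Delta$ is the sum of the curves on $\widehat Y$ at infinity. It is connected and snc, and $(\widehat Y,\widehat\Delta)$ computes both $P_m(U)$ and $t(U)$.

For a node $z$ of $G^\infty$ and coprime positive integers $p,q$, let $E_{p,q}$ be the divisor extracted by the weighted blow-up of $z$ with weights $(p,q)$ on the two branches. We order these divisors by the slope $p/q$. Let $S(z)$ be the set of those that are interior.

\begin{claim}\label{claim: S}
\begin{enumerate}
\item $H^0(Y,m(K_Y+\Delta))$ is the space of sections $\sigma$ of $m(K_W+G^\infty)$ such that $\ord_E(\sigma)\geq m$ for all nodes $z$ of $G^\infty$ and all $E\in S(z)$.
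\item Each $S(z)$ is an interval, possibly empty, for the order by slope.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
(1) Write $a(E)$ for the log discrepancy of $E$ with respect to $(W,G^\infty)$. Then
\begin{equation}\label{eq: disc}
K_{\widehat Y}+\widehat\Delta=g^*(K_W+G^\infty)+\sum_E\big(a(E)-1+\mult_E\widehat\Delta\big)E,
\end{equation}
where $E$ runs over the $g$-exceptional curves. Each $a(E)$ is a non-negative integer, and it vanishes exactly for the divisors $E_{p,q}$ over the nodes of $G^\infty$. So the coefficient of $E$ is negative exactly when $E$ belongs to some $S(z)$, and it is then $-1$. Since this holds for every choice of $\widehat Y$, (1) follows.

(2) Suppose that $E'<E<E''$, with $E',E''\in S(z)$ and $E$ at infinity. Choose $\widehat Y$ containing all three. The curve $g^{-1}(z)$ is a tree. In it, the divisors $E_{p,q}$ form a chain joining the strict transforms of the two branches at $z$. These two strict transforms are the only components of $\widehat\Delta$ that meet $g^{-1}(z)$ without being contained in it. Since $E'$ and $E''$ are not in $\widehat\Delta$, no path in $\widehat\Delta$ joins $E$ to either branch. This contradicts the connectedness of $\widehat\Delta$.
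\end{proof}

\noindent\textbf{Step 2}. We put the sequence $U_i$ in a normal form.

After passing to a subsequence, all $(W_i,G_i)$ are fibers of one family, and all $G_i^\infty$ are restrictions of the same sum of components of $\sG$. This identifies their nodes. After passing to a further subsequence, each node $z$ is of one of three kinds:
\begin{itemize}
\item[(a)] $S_i(z)=\emptyset$ for all $i$;
\item[(b)] $S_i(z)\neq\emptyset$ for all $i$, and $\min\{p+q\mid E_{p,q}\in S_i(z)\}\to\infty$;
\item[(c)] there is a fixed $(p,q)$ with $E_{p,q}\in S_i(z)$ for all $i$.
\end{itemize}

At each node $z$ of kind (c), blow up strata of the family over $z$ until $E_{p,q}$ appears. Replace $\sG$ by its reduced total transform, and pass to a subsequence so that the new $G_i^\infty$ again come from one divisor on the family.

Let $z'$ be a node of the new $G_i^\infty$ over $z$. Both curves through $z'$ are at infinity. In the order by slope, one of them lies between $E_{p,q}$ and the divisors extracted by the weighted blow-ups of $z'$. By Claim~\ref{claim: S}(2), $S_i(z')=\emptyset$. We may therefore assume that every node is of kind (a) or (b).

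\medskip

\noindent\textbf{Step 3}. We compute the limit of the volumes.

For rational $0\leq\theta\leq1$, the number $v(\theta):=\vol(K_{W_i}+(1-\theta)G_i^\infty)$ is independent of $i$ by Theorem~\ref{thm: bdd}(2). Put $v=v(0)$. For sufficiently divisible $m$, a section of $m(K_{W_i}+(1-\theta)G_i^\infty)$ defines a section of $m(K_{W_i}+G_i^\infty)$ that vanishes to order at least $m\theta(p+q)$ along $E_{p,q}$. So for fixed $\theta>0$, Claim~\ref{claim: S}(1) gives
\[
v(\theta)\leq\vol(U_i)\leq v\quad\text{for }i\gg0,
\]
and the second inequality holds for all $i$. By the continuity of the volume, $\vol(U_i)\to v$. There is at least one node of kind (b), for otherwise $\vol(U_i)=v$ for all $i$.

\medskip

\noindent\textbf{Step 4}. We construct $U_i'$. Fix $i$ and drop it from the notation.

Choose $\widehat Y$ containing an element of $S(z)$ for each node $z$ of kind (b). Let $\Theta$ be the union of the curves $g^{-1}(z)$ over these nodes. Then $\widehat\Delta':=\widehat\Delta\cup\Theta$ is a connected snc curve.

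Consider a $\mu$-exceptional curve that meets $\Theta$. If it is $g$-exceptional, it lies in $\Theta$. Otherwise its image in $W$ is a component of $G$ through a node of $G^\infty$. As $G$ is snc, this component is one of the two branches at that node, so the curve lies in $\widehat\Delta$. The fibers of $\mu$ over $U$ are connected and disjoint from $\widehat\Delta$. It follows that each of them is either contained in $\Theta$ or disjoint from it. In other words, $\mu^{-1}(\mu(\widehat\Delta'))=\widehat\Delta'$.

Set $U':=Y\setminus\mu(\widehat\Delta')$. The set $\mu(\widehat\Delta')$ is a connected curve containing $\Delta$. So $U'$ is the complement of a divisor in the smooth affine surface $U$, and it is affine. The morphism $\widehat Y\setminus\widehat\Delta'\to U'$ is proper and birational. Hence $(\widehat Y,\widehat\Delta')$ computes $\vol(U')$ and $t(U')$.

If we replace $\widehat\Delta$ by $\widehat\Delta'$ in \eqref{eq: disc}, all coefficients become non-negative. Thus $\vol(U')=v$. Finally, the chain over a node of kind (b) joins two components of the connected curve $\widehat\Delta$ and contains a curve that is not in $\widehat\Delta$. It therefore creates a new cycle in the dual graph, and $t(U')>t(U)$.
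\end{proof}

\subsection{Proof of Theorem~\ref{thm: acc} and applications}

\begin{proof}[Proof of Theorem~\ref{thm: acc}]
For $k\geq0$, let $\VV_k\subset\VV$ be the set of volumes of those $U$ with $t(U)\geq k$. By Proposition~\ref{prop: limit}, $\VV$ contains no strictly decreasing infinite sequence, and every accumulation point of $\VV_k$ lies in $\VV_{k+1}$. Hence $\VV=\VV_0$ is closed and well-ordered, and $\Acc^k(\VV)\subset\VV_k$ by induction. Lemma~\ref{lem: affine}(2) and Example~\ref{ex: acc} now give $\min\Acc^k(\VV)=v_k$.

Since $\VV$ is closed, its increasing enumeration by ordinals is a homeomorphism. So $v_k$ is the element of $\VV$ with index $\omega^k$. As $v_k\to\infty$, the order type of $\VV$ is $\sup_k\omega^k=\omega^\omega$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For every $c<\frac16$, the set $\VV\cap(0,c]$ is finite.
\item A finite group acting freely on a smooth affine surface $U$ of log general type has order at most $78\vol(U)$.
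\end{enumerate}
\end{cor}

\begin{proof}
The set in (1) is bounded and has no accumulation point by Theorem~\ref{thm: acc}. In (2), the quotient of $U$ by the group $G$ is smooth and affine, and has volume $\vol(U)/|G|$. So Theorem~\ref{thm: 78} applies.
\end{proof}

\end{document}
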